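\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\be}{\beta}
\newcommand{\ii}{{\rm i}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\hT}{\hat{T}}
\newcommand{\IVT}{\hat{T}_{\rm IV}}
\newcommand{\IIIT}{\hat{T}_{\rm III}}
\newcommand{\SIIIT}{\hat{T}_{\rm SIII}}

\begin{document}
\title[Lax pairs from one exchange relation]
{Lax pairs of $q$-Painlev\'e equations from one exchange relation:
$(A_2+A_1)^{(1)}$ case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Joshi and Nakazono that three
$q$-Painlev\'e equations on the $A_5^{(1)}$-surface are equivalent to the
compatibility conditions of three deformations of one spectral problem.
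One implication follows from the formula for a product of two $2\times2$
matrices, and the other from a kernel vector.
The proof is valid for all non-zero values of the parameters.
\end{abstract}

\subjclass[2020]{33E17, 37K10, 39A13}
\keywords{Discrete Painlev\'e equation; Lax pair; matrix refactorization}
\maketitle

\section{Introduction}
Our aim is an elementary and self-contained proof of the main theorem of
Joshi and Nakazono \cite{JN}, which gives Lax pairs with a common spectral
part for $q$-analogues of the fourth, third and second Painlev\'e equations.

The proof in \cite{JN} passes through partial difference equations on a
four-dimensional lattice. We work only with the matrices in the statement.
Up to sign, all of them are products of factors of a single shape, and two
such factors can be exchanged by an evident rule. The three equations result
from three, two and one exchanges, respectively. The converse is proved for
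all three at once, without solving any system of equations.

\subsection{The $q$-Painlev\'e equations}
Let $a_0,a_1,a_2,\la,q\in\bbC^\ast$ be parameters and $f_0,f_1,f_2$ variables,
with
\begin{equation}\label{eqn:constraints}
 a_0a_1a_2=q,\qquad f_0f_1f_2=\la^2.
\end{equation}
Reading their indices modulo $3$, we put
\[
 D_j=1+a_jf_j(1+a_{j+1}f_{j+1}).
\]
Three deformation operators act on the parameters by
\begin{align*}
 \IVT&:(a_0,a_1,a_2,\la,q)\mapsto(a_0,a_1,a_2,q\la,q),\\
 \IIIT&:(a_0,a_1,a_2,\la,q)\mapsto(qa_0,q^{-1}a_1,a_2,\la,q),\\
 \SIIIT&:(a_0,a_1,a_2,\la,q)\mapsto(a_0a_2,q^{-1}a_1a_2,qa_2^{-1},\la,q).
\end{align*}
The corresponding equations are
\begin{subequations}\label{eqns:painleve}
\begin{align}
 &\IVT(f_j)=a_ja_{j+1}f_{j+1}\frac{D_{j-1}}{D_j},\qquad j=0,1,2,
 \label{eqn:IV}\\
 &\IIIT(f_1)f_1=\frac{\la^2(1+a_0f_0)}{f_0(a_0+f_0)},\quad
 \IIIT(f_0)\IIIT(f_1)
 =\frac{\la^2(1+a_0a_2\IIIT(f_1))}{f_0(a_0a_2+\IIIT(f_1))},
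 \label{eqn:III}\\
 &\SIIIT(f_1)=f_0,\quad
 \SIIIT(f_0)f_1=\frac{\la^2(1+a_0f_0)}{f_0(a_0+f_0)}.
 \label{eqn:SIII}
\end{align}
\end{subequations}
Equation \eqref{eqn:IV} is $q$-P$_{\rm IV}$ \cite{KNY1} with time $\la$, and
\eqref{eqn:III} is $q$-P$_{\rm III}$ with time $a_0$.
For $a_2=q^{1/2}$, Equation \eqref{eqn:SIII} is $q$-P$_{\rm II}$, the scalar
form of $q$-P$_{\rm III}$. All three belong to the $A_5^{(1)}$-surface in
Sakai's classification \cite{Sakai}.

\subsection{Main result}
Let $x$ be the spectral parameter, which the three operators leave fixed.
Put $z=-\ii x$ and
\[
 M(r,s)=\begin{pmatrix}rz&1\\-1&sz\end{pmatrix},\qquad
 L_\mu(c,f)=M\Bigl(\frac{c\mu}{f},\frac{cf}{\mu}\Bigr),\qquad L=L_\la.
\]
In this notation, the linear problems of \cite{JN} are $\phi(qx)=A\phi(x)$
and $\hT(\phi)=B\phi$, where
\begin{equation}\label{eqn:A}
 A=L(q,f_2)\,L(a_0a_2,f_0)\,L(a_0,f_1)
\end{equation}
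and $B$ is, according to the choice of $\hT$, one of
\begin{equation}\label{eqn:B}
\begin{gathered}
 B_{\rm IV}=-M\Bigl(\frac{(q\la^2-1)f_2}{\la D_1},0\Bigr),\\
 B_{\rm III}=L(a_0a_2,f_0)\,L(a_0,f_1),\qquad
 B_{\rm SIII}=L(a_0,f_1).
\end{gathered}
\end{equation}

That the $f_j$ are variables means that any two of them are independent
indeterminates. Their images $\hT(f_j)$ are unknowns independent of $x$.
They may lie in any extension field $K$ of $\bbC(f_0,f_1)$, and we assume only
the image of \eqref{eqn:constraints}, that is,
$\hT(f_0)\hT(f_1)\hT(f_2)=\hT(\la)^2$.
The matrix $\hT(A)$ is obtained from \eqref{eqn:A} by replacing each parameter
and variable with its image.

\begin{theorem}[Joshi and Nakazono \cite{JN}]\label{thm:main}
For $(\hT,B)=(\IVT,B_{\rm IV})$, $(\IIIT,B_{\rm III})$ and
$(\SIIIT,B_{\rm SIII})$, the compatibility condition
\begin{equation}\label{eqn:compatibility}
 \hT(A)\,B=B(qx)\,A
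\end{equation}
is equivalent to \eqref{eqn:IV}, \eqref{eqn:III} and \eqref{eqn:SIII},
respectively.
\end{theorem}

\begin{remark}
No genericity of the parameters is assumed. They may also be taken to be
indeterminates: in the proof, replace $\bbC$ by the field they generate over
$\bbC$. Numerical values of the $f_j$ are discussed in
Remark \ref{remark:values}.
\end{remark}

\subsection{Background}
In \cite{JN}, Theorem \ref{thm:main} is derived from six quad-equations on
$\mathbb{Z}^4$. These are extended consistently to a fifth direction,
linearized, gauged and periodically reduced. The reduced system is identified
with the $\omega$-lattice of \cite{JNS}, from which the $q$-Painlev\'e
equations are taken. The method has since been applied to equations of higher
order \cite{Nakazono}. The Lax pair of $q$-P$_{\rm II}$ had appeared earlier
in \cite{HHJN}. For $q$-P$_{\rm IV}$, Joshi and Roffelsen \cite[\S 2]{JR}
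describe the direct route: \eqref{eqn:compatibility} is expanded as a matrix
polynomial of degree four, whose coefficients form an overdetermined system
for the $\hT(f_j)$.

The ideas we use are known, and the closest work is that of Kajiwara, Noumi
and Yamada \cite{KNY2,KNY3}. Up to normalization,
Lemma \ref{lemma:exchange} is the $2\times2$ case of the birational
$R$-matrix of \cite{Yamada} and \cite[(12), (13)]{KNY2}. The device of passing
a matrix through a product one factor at a time, with an identity like
\eqref{eqn:D}, occurs in the autonomous setting in \cite[Lemma 3.2]{KNY2}.
Uniqueness of generic factorizations is proved by elimination in
\cite[Lemma 3.1]{KNY2} and applied to $q$-Painlev\'e systems in \cite{KNY3}.
Deforming a difference system by moving a right factor to the left, and
recognizing a factor by its kernel, are standard; see Borodin \cite{Borodin}
and Ormerod and Rains \cite{OR}.

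Two observations make the proof short. First, $-B_{\rm IV}$ is itself a matrix
$M(r,s)$, with $s=0$, so one exchange rule serves all three equations in their
original variables. Second, a factorization is unique as soon as the product
vanishes nowhere, and this can be read off from one entry for all parameters.
We therefore need no lattice, Weyl group, gauge transformation or elimination,
and we invoke no result from the papers above.

\subsection{Plan of the paper}
Two lemmas on the matrices $M(r,s)$ are proved in \S\ref{subsection:lemmas}.
The first gives the compatibility conditions in \S\ref{subsection:forward},
and the second gives the converse in \S\ref{subsection:converse}.
We comment on the scope of the argument in \S\ref{section:conclusion}.

\section{The compatibility conditions of the Lax pairs}

\subsection{Exchange and uniqueness of factors}\label{subsection:lemmas}
Our starting point is the product
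\begin{equation}\label{eqn:product}
 M(r,s)M(u,v)=
 \begin{pmatrix}ru\,z^2-1&(r+v)z\\-(s+u)z&sv\,z^2-1\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lemma:exchange}
If $r+v=\rho(s+u)$ with $\rho\neq0$, then
\[
 M(r,s)\,M(u,v)=M(\rho u,v/\rho)\,M(r/\rho,\rho s).
\]
\end{lemma}
\begin{proof}
The four quantities $ru$, $sv$, $r+v$, $s+u$ in \eqref{eqn:product} are the
same for both products.
\end{proof}

We call a matrix polynomial $P(x)$ \emph{nowhere zero} if there is no
$x_0\in\bbC$ for which $P(x_0)$ is the zero matrix.

\begin{lemma}\label{lemma:unique}
Let $\mu,c_1,\dots,c_n\in\bbC^\ast$ and $u_j,v_j\in K^\ast$. If
\[
 P=L_\mu(c_1,u_1)\cdots L_\mu(c_n,u_n)=L_\mu(c_1,v_1)\cdots L_\mu(c_n,v_n)
\]
and $P$ is nowhere zero, then $u_j=v_j$ for all $j$.
\end{lemma}
\begin{proof}
At $x=1/c$, the matrix $L_\mu(c,u)$ annihilates $(u,\ii\mu)^{\mathsf T}$.
So the non-zero matrix $P(1/c_n)$ annihilates both $(u_n,\ii\mu)^{\mathsf T}$
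and $(v_n,\ii\mu)^{\mathsf T}$, which forces $u_n=v_n$. Cancel the last
factor, whose determinant is $1-c_n^2x^2\not\equiv0$. What remains is a factor
of $P$, hence nowhere zero, and we conclude by induction.
\end{proof}

\subsection{From the $q$-Painlev\'e equations to compatibility}
\label{subsection:forward}
Condition \eqref{eqn:compatibility} says that $\hT(A)=C$, where
\[
 C=B(qx)\,A\,B^{-1}.
\]
Here we bring $C$ to the form of $\hT(A)$ by exchanging factors. Note that
$x\mapsto qx$ turns $M(r,s)$ into $M(qr,qs)$, and hence $L(c,f)$ into
$L(qc,f)$.

\medskip\noindent
\emph{The cases $\SIIIT$ and $\IIIT$.}
In these cases $B$ is a right factor of $A$, so
\begin{equation}\label{eqn:rotated}
\begin{aligned}
 C_{\rm SIII}&=L(qa_0,f_1)\,L(q,f_2)\,L(a_0a_2,f_0),\\
 C_{\rm III}&=L(qa_0a_2,f_0)\,L(qa_0,f_1)\,L(q,f_2).
\end{aligned}
\end{equation}
We have to move the factor with first argument $q$ back to the front.
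If $fgh=\la^2$, the product $L(qt,g)L(q,h)$ has $r+v=qh(1+tf)/\la$ and
$s+u=qg(t+f)/\la$. Lemma \ref{lemma:exchange} then gives, with $g'=\rho g$ and
$h'=h/\rho$,
\begin{equation}\label{eqn:swap}
 L(qt,g)\,L(q,h)=L(q,h')\,L(qt,g'),\quad
 g'=\frac{\la^2(1+tf)}{fg(t+f)},\quad fg'h'=\la^2,
\end{equation}
provided that $(1+tf)(t+f)\neq0$.
Take $(t,f,g,h)=(a_0,f_0,f_1,f_2)$ and call the resulting pair $(g',h')=(G,H)$.
Then take $(t,f,g,h)=(a_0a_2,G,f_0,H)$ and call the resulting pair $(G',H')$.
Both steps are allowed, because $f_0$ and $G$ are non-constant. We have
\[
 G=\frac{\la^2(1+a_0f_0)}{f_0f_1(a_0+f_0)},\qquad
 G'=\frac{\la^2(1+a_0a_2G)}{Gf_0(a_0a_2+G)},\qquad
 f_0GH=GG'H'=\la^2.
\]
Applying the first exchange to $C_{\rm SIII}$ and both to $C_{\rm III}$, we get
\begin{align}
 C_{\rm SIII}&=L(q,H)\,L(qa_0,G)\,L(a_0a_2,f_0),\label{eqn:CSIII}\\
 C_{\rm III}&=L(q,H')\,L(qa_0a_2,G')\,L(qa_0,G).\label{eqn:CIII}
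\end{align}
The right-hand sides are $\SIIIT(A)$ and $\IIIT(A)$ when $(f_0,f_1,f_2)$ is
sent to $(G,f_0,H)$ and to $(G',G,H')$, respectively. These are exactly the
images prescribed by \eqref{eqn:SIII} and \eqref{eqn:III}.

\medskip\noindent
\emph{The case $\IVT$.}
Let $F_j$ be the right-hand side of \eqref{eqn:IV}, which is a non-zero
rational function, and put
\[
 k=q\la^2-1,\qquad \be_j=\frac{kf_j}{\la D_{j-1}},
\]
so that $B_{\rm IV}=-M(\be_2,0)$. Since the product of the three $a_jf_j$ is
$q\la^2$, we have
\begin{equation}\label{eqn:D}
 k+D_{j-1}=a_{j-1}f_{j-1}D_j.
\end{equation}
Together with \eqref{eqn:constraints}, this gives
\[
 \be_j+\frac{f_j}{\la}
 =\frac{a_{j-1}f_{j-1}f_jD_j}{\la D_{j-1}}=\frac{q\la}{F_j},
 \qquad
 \frac{\be_jF_j}{qf_j}
 =\frac{ka_ja_{j+1}f_{j+1}}{q\la D_j}=\frac{\be_{j+1}}{a_{j-1}}.
\]
The first relation says that Lemma \ref{lemma:exchange} applies to
$M(c\be_j,0)L(c,f_j)$ with $\rho=qf_j/F_j$, and the second evaluates
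$\be_j/\rho$. Thus
\[
 M(c\be_j,0)\,L(c,f_j)=L_{q\la}(c,F_j)\,M\Bigl(\frac{c}{a_{j-1}}\be_{j+1},0\Bigr).
\]
Use this for $(j,c)=(2,q)$, $(0,a_0a_2)$ and $(1,a_0)$ in turn. The matrix
$M(q\be_2,0)=-B_{\rm IV}(qx)$ passes through the three factors of $A$,
becoming $M(a_0a_2\be_0,0)$, then $M(a_0\be_1,0)$, and finally
$M(\be_2,0)=-B_{\rm IV}$. Hence
\begin{equation}\label{eqn:CIV}
 C_{\rm IV}=L_{q\la}(q,F_2)\,L_{q\la}(a_0a_2,F_0)\,L_{q\la}(a_0,F_1),
\end{equation}
which is $\IVT(A)$ when \eqref{eqn:IV} holds.

\subsection{From compatibility to the $q$-Painlev\'e equations}
\label{subsection:converse}
Suppose now that $\hT(A)=C$. Then $C$ has two factorizations with the same
$\mu,c_1,c_2,c_3$. One is the definition of $\hT(A)$ and contains the unknowns
$\hT(f_j)$. The other is \eqref{eqn:CSIII}, \eqref{eqn:CIII} or
\eqref{eqn:CIV} and contains the values prescribed by \eqref{eqns:painleve}.
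By Lemma \ref{lemma:unique}, it suffices to show that $C$ is nowhere zero.

Let $u_1,u_2,u_3$ be $f_0,f_1,f_2$ in any order. By \eqref{eqn:product}, the
$(1,2)$-entry of a product $L(c_1,u_1)L(c_2,u_2)L(c_3,u_3)$ is
\[
 -1+\Bigl(c_1c_2\,u_3+c_1c_3\,\frac{u_3}{u_1}+\frac{c_2c_3}{u_1}\Bigr)z^2.
\]
For each $z\in\bbC$, this is a Laurent polynomial in the independent variables
$u_1,u_3$ with constant term $-1$, so it is not zero. Therefore $A$ and the two
matrices \eqref{eqn:rotated} are nowhere zero. So is
$C_{\rm IV}=B_{\rm IV}(qx)AB_{\rm IV}^{-1}$, because $\det B_{\rm IV}=1$.
This completes the proof of Theorem \ref{thm:main}. \qed

\begin{remark}\label{remark:values}
Give the $f_j$ values in $\bbC^\ast$ at which the relevant system in
\eqref{eqns:painleve} is defined and prescribes non-zero images. Then
\S\ref{subsection:forward} applies unchanged. The converse also holds at every
such point if $\hT(a_1)$, $\hT(a_2)$ and $\hT(a_1a_2)$ differ from $\pm1$.
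Indeed, $\det C=\prod_j(1-c_j^2x^2)$ then has simple zeros, so $C$ is nowhere
zero.

Some restriction is needed for numerical values. If $a_1=1$ and $f_1=-1$, then
$F_1=-1$ and $F_0F_2=-q^2\la^2$. By \eqref{eqn:product}, the first two factors
of \eqref{eqn:CIV} multiply to $(q^2x^2-1)I$, and they still do if $(F_0,F_2)$
is replaced by any pair with the same product.
\end{remark}

\section{Concluding remarks}\label{section:conclusion}
We have obtained both directions of Theorem \ref{thm:main} from the product
formula \eqref{eqn:product} and the kernel of one factor. The proof also shows
why one spectral problem carries all three equations: each deformation moves a
matrix $M(r,s)$ across factors of $A$, and Lemma \ref{lemma:exchange} keeps
their shape. The exchanges play the part of the face equations in \cite{JN},
but their multi-dimensional consistency is never needed. We have taken the
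matrices \eqref{eqn:A} and \eqref{eqn:B} as given, as the theorem does. The
lattice construction of \cite{JN} has the further purpose of finding them.

\end{document}
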